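\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pd}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bfm}{{\bf m}}
\newcommand{\bfn}{{\bf n}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Exact Infinite Dimensional Symmetries of Stationary and Axisymmetric Black Holes}

\vspace{1cm}
\underline{ABSTRACT}
\end{center}

Gravity reduced along the $m$ ignorable coordinates of a black hole has a rigid $SL(m,R)$ symmetry. Mei found infinite dimensional extensions of it which hold at the horizon. We show that they belong to an exact action of the diffeomorphisms of the space of angular velocities. This action is defined throughout the spacetime, in any dimension and any covariant theory, for extremal and non-extremal black holes. Every $sl(2,R)$ subalgebra, including the principal one, extends to a Witt algebra. For Einstein gravity we find the charges in closed form and prove that the classical central charge vanishes. On a non-extremal horizon our algebra accounts for all point symmetries of the kind considered by Mei, and it is their unique completion to all orders. The exact symmetries are non-local. Local versions with $p$ derivatives preserve the Einstein equations up to $\cO((r-r_0)^p)$, and for vacuum gravity this order is optimal.

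\tableofcontents

\section{Introduction}

The Bekenstein-Hawking entropy takes the same form for all black holes, and one would like to trace this to a symmetry that all horizons share. The model for such an explanation is Strominger's calculation for the BTZ black hole \cite{strominger}, based on the Virasoro algebras of Brown and Henneaux \cite{bh}. Virasoro algebras were later obtained from boundary conditions on general horizons \cite{carlip} and in the throat of extremal Kerr \cite{ghss}. Away from extremality, the hidden conformal symmetry of the wave equation \cite{cms} has led to two Virasoro algebras, first for Kerr \cite{hhps} and then for axisymmetric bifurcate horizons in general \cite{cclst}. Supertranslations and superrotations of the horizon are also known \cite{dggp}. These algebras consist of spacetime diffeomorphisms, and most of their generators break the Killing symmetries of the black hole.

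A different route was taken by Mei \cite{mei11}, who stayed within the stationary and axisymmetric metrics. The Einstein-Hilbert action, reduced along the $m$ ignorable coordinates, is invariant under $SL(m,R)$. For each non-zero angular velocity, Mei extended an $sl(2,R)$ subalgebra to a Witt algebra whose currents are conserved at the horizon. In a second paper \cite{mei13}, the whole of $sl(3,R)$ was extended to a Witt algebra in two variables, for extremal black holes in five dimensions. To our knowledge this is the strongest result in this direction.

These symmetries are approximate. The versions in \cite{mei13} close at leading order, preserve the equations for the metric of the Killing orbits on the horizon, and are not required to preserve the other Einstein equations. Several questions were left open in \cite{mei11,mei13}. Is there a Witt algebra in $m-1$ variables in every dimension, also at non-zero temperature? Which algebras can arise? Do other embeddings of $sl(2,R)$ extend? (A preliminary calculation in \cite{mei13} suggested that the principal embedding does not.) Are the transformations diffeomorphisms, and do they have a central charge?

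In this paper we answer these questions. Our main result is that the diffeomorphisms of the space of angular velocities $\Omega^a$ act on stationary and axisymmetric black holes as exact symmetries. The Lagrangian and all the field equations are preserved at every point of the spacetime, and the group law holds without corrections. There is no restriction on the dimension, the temperature or the covariant theory. The transformations of \cite{mei11} are the leading terms of particular generators near the horizon.

The mechanism is simple. On each black hole the symmetry acts by an element of $SL(m,R)$, and this element depends on $\Omega^a$. It may seem that much more could be possible if one only asks for a symmetry on the horizon. We prove that this is not so for point transformations on a non-extremal horizon. We also determine how closely a local transformation can approach an exact symmetry, which explains why the earlier constructions had to be approximate.

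Some ingredients are familiar from other settings. The volume preserving homogeneous lift of a diffeomorphism and the action on jets of densities are standard in projective differential geometry \cite{ot}. The commutator of field dependent transformations is as in \cite{bt}. In conformal mechanics, Witt generators have been built from finitely many conserved quantities \cite{kumar,ccm}, and our charges are of a similar nature.

Section 2 collects what we need about the reduced action. The exact symmetries are constructed in section 3, and their conformal subalgebras in section 4. Section 5 deals with the charges. In section 6 we classify the point symmetries of the horizon and find the best local approximations. We summarize in section 7.

\section{The Reduced Action near the Horizon}

Following \cite{mei11}, consider a $D$-dimensional metric
\begin{align}
ds^2&=H_{IJ}dx^Idx^J+G_{AB}dy^Ady^B\nonumber\\
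&=\frac{f}{\Delta}dr^2+h_{ij}d\theta^id\theta^j-s\,dt^2+g_{ab}(d\phi^a-w^adt)(d\phi^b-w^bdt)\,,\qquad s=\frac{f\Delta}{v^2}\,.\label{metric}
\end{align}
There are $m\geq2$ ignorable coordinates $y^A=(t,\phi^a)$, and $x^I=(r,\theta^i)$. Our $s$ is $1/\varrho$ in \cite{mei11}. We shift $r$ so that the horizon, a zero of $\Delta(r)$, is at $r_0=0$. The functions $f,v,h_{ij},g_{ab},w^a$ are smooth up to $r=0$, and the first four are positive there. (Local statements are made away from the rotation axes.) Regularity requires $v$ and $w^a$ to be constant on the horizon. A metric with these properties will be called a configuration, whether or not it solves any equations.

A prime on a field denotes $\pd_r$, while $\pd_a$ always denotes a derivative with respect to an angular velocity. With $\oint$ the integral over $\theta^i$ and $\phi^a$ at $r=0$, and with $h,g$ under a square root denoting determinants, the horizon quantities are
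\be
\Omega^a=w^a|_{r=0}\,,\quad T=\frac{\Delta'}{4\pi v}\Big|_{r=0}\,,\quad S=\frac14\oint\sqrt{hg}\,,\quad J_a=-\frac1{16\pi}\oint\sqrt{hg}\,\frac vf\,g_{ab}w'^b\,.\label{thermo}
\ee

Let $A_I=G^{-1}\pd_IG$, $\mu=\sqrt{H|G|}=\sqrt{hg}\,f/v$ and $\cJ^I=\mu H^{IJ}A_J$. The reduced Einstein-Hilbert Lagrangian is \cite{mei11}
\be
\cL=\mu\Big\{R-2\Lambda+(\pd\ln\sqrt{|G|})^2-\frac14\tr(A_IA^I)\Big\}\,,\label{lag}
\ee
where $R$ is the curvature scalar of $H_{IJ}$. The Einstein equations are
\begin{align}
E&\equiv\frac1\mu\pd_I\cJ^I+\frac{4\Lambda}{D-2}\,{\bf 1}=0\,,\label{eomG}\\
E_{IJ}&\equiv R_{IJ}-\nabla_I\nabla_J\ln\sqrt{|G|}-\frac14\tr(A_IA_J)-\frac{2\Lambda}{D-2}H_{IJ}=0\,.\label{eomH}
\end{align}
Note that $E$ is a matrix with one upper and one lower index.

It is convenient to use the basis of $R^m$ formed by
\be
k(w)=\pd_t+w^ae_a\,,\qquad e_a=\pd_{\phi^a}\,.
\ee
When no argument is shown, $k$ means $k(w)$. We have $Gk=-s\,dt$ and $G^{-1}=g^{ab}e_ae_b^T-kk^T/s$. Differentiating the first relation and using the second gives
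\be
A_I=\frac1s\,k\otimes\Big[\pd_Is\,dt+g_{ab}\pd_Iw^a(d\phi^b-w^bdt)\Big]+g^{ab}e_ae_b^T\pd_IG\,.\label{AI}
\ee
Since $\mu H^{rr}/s=\sqrt{hg}\,v/f$, the radial current on the horizon is
\be
\cJ^r|_{r=0}=k(\Omega)\otimes q\,,\qquad \oint q(k)=16\pi TS\,,\qquad\oint q(e_a)=-16\pi J_a\,,\label{Jr}
\ee
where the covector $q$ is $\sqrt{hg}\,v/f$ times the square bracket in (\ref{AI}) for $I=r$.

As in \cite{mei11,mei13}, all our transformations keep $H_{IJ}$ and $\det G$ fixed. Such a variation is described by the traceless matrix $U=G^{-1}\delta G$, and
\be
\delta A_I=\pd_IU+[A_I,U]\,,\qquad\delta\cL=-\frac12\tr(\cJ^I\pd_IU)\,.\label{varU}
\ee
In components,
\be
Uk=\frac{\delta s}s\,k-\delta w^ae_a\,,\qquad Ue_b=\frac{g_{ba}\delta w^a}s\,k+g^{ac}\delta g_{cb}\,e_a\,.\label{Ucomp}
\ee
We will mostly use variations $\delta G=\lambda\cdot G\equiv-(\lambda^TG+G\lambda)$, where $\lambda$ is traceless and may depend on $x^I$. For these,
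\be
\delta\cL=\tr(\cJ^I\pd_I\lambda)\,,\qquad\delta E_{IJ}=\frac12\tr(A_I\pd_J\lambda+A_J\pd_I\lambda)\,.\label{varlam}
\ee
If we decompose $\lambda k=-\hat\sigma k+\hat\xi^ae_a$ and $\lambda e_b=-\eta_bk+C^a{}_be_a$, then $\lambda\cdot G$ has the components
\be
\delta s=2\hat\sigma s\,,\qquad\delta w^a=\hat\xi^a+s\,g^{ab}\eta_b\,,\qquad\delta g_{ab}=-g_{ac}C^c{}_b-g_{bc}C^c{}_a\,.\label{comp}
\ee

Finally, consider a finite rigid transformation $y\to My$ with $M\in SL(m,R)$, so that $\wt G=M^{-T}GM^{-1}$. Suppose that the $t$-component $\alpha$ of $Mk(\Omega)$ is positive. We can then write
\be
Mk(\Omega)=\alpha\,k(\wt\Omega)\,,\qquad Me_a=\alpha\big[b_a\,k(\wt\Omega)+B^b{}_ae_b\big]\,,\qquad\alpha^m\det B=1\,.\label{Mdec}
\ee
On the horizon, $\wt G$ is positive semi-definite and its kernel is spanned by $k(\wt\Omega)$. So it has the form (\ref{metric}) near the horizon, with angular velocities $\wt\Omega^a$. The $tt$-component of $\wt G^{-1}=MG^{-1}M^T$ shows that $s/\wt s\to\alpha^2$ as $r\to0$. Hence $\wt v=\alpha v$ is constant on the horizon, and we again have a configuration. Using the invariance of $|G|=s\det g$, and $\wt\cJ^r=M\cJ^rM^{-1}$ in (\ref{Jr}), we get
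\be
\wt T=\frac T\alpha\,,\qquad\wt S=\alpha S\,,\qquad B^b{}_a\wt J_b=J_a+TS\,b_a\,.\label{law}
\ee

\section{The Exact Symmetries}

Let $F$ be an orientation preserving diffeomorphism between open subsets of the space $R^{m-1}$ of angular velocities. We lift it to a map between cones in $R^m$,
\be
\hat F\big(\tau k(w)\big)=\tau\,\alpha(w)\,k(F(w))\,,\qquad\alpha=(\det\pd F)^{-1/m}\,,\quad\tau>0\,.
\ee
Let $M_F(w)$ be the Jacobian matrix of $\hat F$. It does not depend on $\tau$, and it is given by
\be
M_F\,k(w)=\alpha\,k(F)\,,\qquad M_F\,e_a=\alpha\big[\pd_a\ln\alpha\;k(F)+\pd_aF^b\,e_b\big]\,.\label{MF}
\ee
Its determinant is $\alpha^m\det\pd F=1$. In fact $\hat F$ is the only lift of $F$ that is homogeneous of degree one, preserves the volume and keeps $\tau$ positive. The lift of a composition is therefore the composition of the lifts, and the chain rule gives
\be
M_{F_2\circ F_1}(w)=M_{F_2}(F_1(w))\,M_{F_1}(w)\,.\label{cocycle}
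\ee

Now take a configuration whose angular velocities $\Omega$ lie in the domain of $F$. We define ${\cal T}_F$ to push all its fields forward by $y\to M_F(\Omega)y$. For the metric,
\be
{\cal T}_F:\qquad H_{IJ}\to H_{IJ}\,,\qquad G\to M_F(\Omega)^{-T}\,G\,M_F(\Omega)^{-1}\,.\label{TF}
\ee
This is a non-linear map, because $\Omega$ is determined by $G$. By (\ref{Mdec}) and (\ref{MF}), the new configuration has angular velocities $F(\Omega)$. A second transformation is evaluated at this new value, and so (\ref{cocycle}) implies
\be
{\cal T}_{F_2}{\cal T}_{F_1}={\cal T}_{F_2\circ F_1}\,.\label{group}
\ee
Different $F$ give different transformations, since they act differently on $\Omega$.

For each configuration, $M_F(\Omega)$ is a constant matrix of unit determinant. A covariant Lagrangian density which is independent of $y^A$ is unchanged by such a linear map, and solutions go to solutions. Nothing here depends on the Einstein equations, on $\Delta'(0)$ or on the block form of (\ref{metric}). We only used that the metric and any tensor matter fields are independent of $y^A$, and that the horizon is generated by $k(\Omega)$. We have proved our main result:

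\medskip\noindent
{\it In any dimension and any covariant theory, the diffeomorphisms of the space of angular velocities act faithfully on stationary and axisymmetric configurations through (\ref{TF}). This action preserves the Lagrangian and all field equations exactly and everywhere, for extremal and non-extremal horizons.}
\medskip

To find the generators, take $F^a=w^a+\epsilon\xi^a(w)$ and let $\sigma=\pd_a\xi^a/m$. Then $M_F={\bf 1}+\epsilon\lambda_\xi+\cO(\epsilon^2)$, with
\be
\lambda_\xi\,k=-\sigma k+\xi^ae_a\,,\qquad\lambda_\xi\,e_b=-\pd_b\sigma\,k+(\pd_b\xi^a-\sigma\delta^a_b)\,e_a\,,\label{lam}
\ee
and the exact variation is
\be
\delta_\xi G=\lambda_\xi(\Omega)\cdot G\,.\label{exact}
\ee
The matrix $\lambda_\xi$ is the Jacobian of the unique homogeneous and divergence free lift of $\xi$. The lift of a Lie bracket is the bracket of the lifts, and its Jacobian is
\be
\lambda_{[\xi,\zeta]}=\xi^a\pd_a\lambda_\zeta-\zeta^a\pd_a\lambda_\xi+[\lambda_\zeta,\lambda_\xi]\,.\label{lambr}
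\ee
As $\delta_\xi\Omega^a=\xi^a(\Omega)$, this says that $[\delta_\xi,\delta_\zeta]=\delta_{[\xi,\zeta]}$. In particular, let $\delta^a_{\vec m}$ correspond to $\xi=-\big(\prod_c(w^c)^{m^c}\big)w^a\pd_a$, with no sum on $a$ and with integers $m^c$. Then
\be
[\delta^a_{\vec m},\delta^b_{\vec n}]=m^b\,\delta^a_{\vec m+\vec n}-n^a\,\delta^b_{\vec m+\vec n}\,,\qquad a,b=1,\cdots,m-1\,.\label{Wn}
\ee
This is the algebra found in \cite{mei13} on extremal horizons in five dimensions, and expected there to exist in general. Non-zero angular velocities are needed only if one wants negative powers.

We record two properties of $\lambda_\xi(w)$. First, (\ref{lam}) gives $\lambda_\xi e_b=\pd_b(\lambda_\xi k)$. Since $\pd_bk=e_b$, it follows that
\be
(\pd_c\lambda_\xi)\,k=0\,,\qquad(\pd_c\lambda_\xi)\,e_b=(\pd_b\lambda_\xi)\,e_c\,.\label{key}
\ee
Second, a constant traceless matrix defines a linear and divergence free vector field on $R^m$. By uniqueness, this is the lift of the projective vector field that it induces on the $w^a$. So $\lambda_\xi$ is constant exactly when $\xi$ is projective, and these $\xi$ give back $sl(m,R)$.

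The variation (\ref{exact}) is the diffeomorphism generated by the field dependent vector $\lambda_\xi(\Omega)^A{}_By^B\pd_A$. It has the same global status as the rigid $SL(m,R)$. If the periods of $\phi^a$ are held fixed, as they are in (\ref{thermo}), it relates spacetimes that are locally isometric but can be globally different (see \cite{stachel} for this phenomenon). It need not preserve regularity on the axes, or a given frame at infinity.

\section{The Conformal Subalgebras}

To compare with \cite{mei11}, replace $\Omega$ in (\ref{exact}) by the local field $w$. From (\ref{comp}) and (\ref{lam}), the resulting variation $\delta^{(0)}_\xi G=\lambda_\xi(w)\cdot G$ is
\be
\delta s=2\sigma s\,,\quad\delta w^a=\xi^a+s\,g^{ab}\pd_b\sigma\,,\quad\delta g_{ab}=2\sigma g_{ab}-g_{ac}\pd_b\xi^c-g_{bc}\pd_a\xi^c\,.\label{point}
\ee
Now choose
\be
\xi_\bfn=-(w^1)^{\bfn+1}\pd_1-\frac{\bfn+1}2(w^1)^\bfn\sum_{a>1}w^a\pd_a\,,\qquad\sigma=-\frac{\bfn+1}2(w^1)^\bfn\,.\label{meixi}
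\ee
For $\bfn=0,\pm1$, (\ref{point}) gives the generators $\hat\delta_0,\hat\delta_\pm$ of \cite{mei11}. For $\bfn=\pm2$ it gives the corrected generators $\hat\delta_{\pm2}$ of that paper, apart from traceless terms of order $s$ in $\delta g_{ab}$. We will see in section 6 that such terms act trivially on the horizon. So each of these Witt algebras has an exact completion.

We now turn to an arbitrary embedding of $sl(2,R)$ in $sl(m,R)$. By complete reducibility, we can identify $R^m$ with the space of tuples $(P_1,P_2,\cdots)$ of real polynomials in a variable $u$, with $\deg P_j\leq d_j$ and $d_1\geq1$. The embedded generators act as
\be
D_\chi P_j=\chi\,\pd_uP_j-\frac{d_j}2\,(\pd_u\chi)P_j\,,\qquad\chi=1,\,u,\,u^2\,.\label{Dchi}
\ee
Choose an open cone on which the $t$-component is positive and $P_1$ has a simple real root $u_0\neq0$ that varies smoothly. For any Laurent polynomial $\chi$, define
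\be
\delta_\chi P_j=\text{the Taylor polynomial of degree $d_j$ of $D_\chi P_j$ at $u_0$}\,.\label{taylor}
\ee
For $\chi=1,u,u^2$ this is just (\ref{Dchi}). As coordinates on the cone we can use $u_0$ and the derivatives $P_j^{(i)}(u_0)$, $0\leq i\leq d_j$, omitting $P_1(u_0)=0$. They vary as
\be
\delta_\chi u_0=-\chi(u_0)\,,\qquad\delta_\chi\big[P_j^{(i)}(u_0)\big]=(D_\chi P_j)^{(i)}(u_0)-\chi(u_0)P_j^{(i+1)}(u_0)\,.
\ee
This is the prolongation of the vector field $-\chi\pd_u$ to the $d_j$-jets of densities of weight $-d_j/2$. Prolongation preserves Lie brackets. So with $\chi=u^{\bfn+1}$ we get
\be
[\delta_\bfm,\delta_\bfn]=(\bfm-\bfn)\,\delta_{\bfm+\bfn}\,.\label{witt}
\ee
The variations (\ref{taylor}) commute with rescalings of $R^m$, so they descend to vector fields $\xi_\bfn$ on an open set of angular velocities. These are linearly independent, because $u_0$ descends as well. For $\bfn=0,\pm1$, the matrices $\lambda_{\xi_\bfn}$ are the embedded generators. Applying (\ref{exact}), we conclude:

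\medskip\noindent
{\it Every $sl(2,R)\subset sl(m,R)$ extends to a Witt algebra of exact symmetries, acting on all black holes whose angular velocities lie in a suitable non-empty open set.}
\medskip

For the principal embedding one can avoid choosing a root. There is a single polynomial, and in the natural basis $k(w)$ is $P=u^{m-1}+w^1u^{m-2}+\cdots+w^{m-1}$. If the last coefficient is non-zero then $u$ is invertible modulo $P$, and we can define
\be
\delta_\bfn P=\text{the remainder of $u^{\bfn+1}\pd_uP$ modulo $P$}\,.
\ee
These are Laurent polynomial vector fields. Where the roots $u_i$ are real and distinct we have $\delta_\bfn u_i=-u_i^{\bfn+1}$. So (\ref{witt}) holds on an open set, and hence identically. For $\bfn=0,\pm1$, $\delta_\bfn P$ differs from (\ref{Dchi}) by a multiple of $P$ with a coefficient independent of $u$, so the two define the same projective vector field. For example, for $m=3$ and $(w^1,w^2)=(X,Y)$,
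\begin{gather}
\xi_{-1}=2\pd_X+X\pd_Y\,,\qquad\xi_0=-X\pd_X-2Y\pd_Y\,,\qquad\xi_1=(X^2-2Y)\pd_X+XY\pd_Y\,,\nonumber\\
\xi_2=(3XY-X^3)\pd_X-Y(X^2-2Y)\pd_Y\,,\qquad\xi_{-2}=-\frac XY\pd_X-\frac{X^2-2Y}Y\pd_Y\,.
\end{gather}
This is the extension that was sought, without success, in \cite{mei13}.

\section{The Charges and the First Law}

We return to Einstein gravity. By (\ref{varlam}), the Noether current of (\ref{exact}) is $j^I_\xi=\tr(\cJ^I\lambda_\xi(\Omega))$. Because $\lambda_\xi$ is traceless, (\ref{eomG}) shows that it is conserved everywhere. Its flux through the horizon follows from (\ref{Jr}) and (\ref{lam}),
\be
Q_\xi\equiv-\frac1{16\pi}\oint j^r_\xi=\xi^a(\Omega)J_a+\frac{TS}m\,\pd_a\xi^a(\Omega)\,.\label{Q}
\ee

To find the algebra of these charges, we need the symplectic potential \cite{iw} on a surface of constant $r$. Let $\gamma_{\mu\nu}$ be the induced metric and $K_{\mu\nu}=\frac12\sqrt{\Delta/f}\,\gamma'_{\mu\nu}$. For any variation of the functions in (\ref{metric}) at fixed $\Delta(r)$, the potential is
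\be
16\pi\,\Theta^r=-\sqrt{|\gamma|}\,\big(2\delta K+K^{\mu\nu}\delta\gamma_{\mu\nu}\big)\,.
\ee
As $r\to0$ we have $\sqrt s\,K\to2\pi T$, and
\begin{align}
2\sqrt{|\gamma|}\,\delta K&\to\sqrt{hg}\,\big(4\pi\delta T-2\pi T\,\delta\ln s\big)\,,\nonumber\\
\sqrt{|\gamma|}\,K^{\mu\nu}\delta\gamma_{\mu\nu}&\to\sqrt{hg}\,\Big(2\pi T\,\delta\ln s-\frac vf\,g_{ab}w'^b\delta\Omega^a\Big)\,.
\end{align}
The potential per unit time on the horizon is therefore
\be
\oint\Theta^r=-(S\,\delta T+J_a\,\delta\Omega^a)\,.\label{theta}
\ee
This agrees with the calculation in section 3 of \cite{mei11}; see also \cite{ct,xx} for the conjugacy of the thermodynamic variables.

Consider now a transformation by an arbitrary $\Omega$-dependent matrix $M\in SL(m,R)$ of the form (\ref{Mdec}), and write $\wt\Omega=F(\Omega)$. From (\ref{law}),
\be
\wt S\,d\wt T+\wt J_a\,d\wt\Omega^a=S\,dT-TS\,d\ln\alpha+(J_a+TS\,b_a)(B^{-1})^a{}_b\,dF^b\,.
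\ee
This equals $S\,dT+J_ad\Omega^a$ for all $T,S,J_a$ if and only if $B^b{}_a=\pd_aF^b$ and $b_a=\pd_a\ln\alpha$, that is, $M=M_F$. So {\it among these transformations, the ${\cal T}_F$ are precisely those that preserve the horizon potential.} In particular, if a family of black holes obeys the first law $d{\cal G}=-S\,dT-J_ad\Omega^a$, then so does its image, with the same values of the free energy ${\cal G}$.

The potential (\ref{theta}) gives the brackets $\{S,T\}=1$ and $\{J_a,\Omega^b\}=\delta_a^b$. The charge (\ref{Q}) is the momentum conjugate to the vector field $\xi^a\pd_a+\sigma T\pd_T$, and it generates the infinitesimal form of (\ref{law}). Since $\pd_a[\xi,\zeta]^a=\xi^b\pd_b\pd_a\zeta^a-\zeta^b\pd_b\pd_a\xi^a$, we find
\be
\{Q_\xi,Q_\zeta\}=Q_{[\xi,\zeta]}\,,\qquad\{Q_\xi,TS\}=0\,.
\ee
The charges are integrable and there is no central term. The entropy enters instead through the invariant $TS$.

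One might hope to obtain a central charge from another hypersurface or from other boundary terms. This is not possible. Take any Witt subalgebra of our symmetries and any two-form $\varpi$ on the space of solutions, and suppose that at some solution
\be
\varpi(\delta_\bfm,\delta_\bfn)=(\bfm-\bfn)Q_{\bfm+\bfn}+\frac c{12}(\bfm^3-\bfm)\,\delta_{\bfm+\bfn,0}
\ee
for some numbers $Q_\bfn$ and $c$. At this solution all the variations lie in $sl(m,R)\cdot G$, which has dimension at most $m^2-1$. So for every integer $N$, the $m^2\times m^2$ matrix
\be
\varpi(\delta_{N+i},\delta_{-N-j})=(2N+i+j)\,Q_{i-j}+\frac c{12}\big[(N+i)^3-(N+i)\big]\delta_{ij}\,,\quad1\leq i,j\leq m^2\,,
\ee
is singular. After division by $N^3$, it tends to $c/12$ times the identity as $N\to\infty$. Hence {\it the classical central charge vanishes for every Witt subalgebra and every choice of symplectic form.}

\section{The Local Symmetries on the Horizon}

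The transformations of \cite{mei11,mei13} are local in the fields, while (\ref{exact}) involves their values on the horizon. We now relate the two kinds. Throughout this section the horizon is non-extremal, $\Delta'(0)>0$, so that $s$ vanishes linearly in $r$. The symbol $\cO(r^N)$ stands for $r^N$ times a smooth function. By (\ref{Ucomp}),
\be
U=\cO(r^N)\quad\Longleftrightarrow\quad\delta g_{ab},\ \delta\ln s=\cO(r^N)\quad\text{and}\quad\delta w^a=\cO(r^{N+1})\,.\label{order}
\ee
We say that such a variation {\it vanishes to order $N$}. A variation that vanishes to order one will be called {\it trivial}. It changes none of $g_{ab},w^a,w'^a,s'$ on the horizon, and its current $-\frac12\tr(\cJ^IU)$ is zero there. From (\ref{comp}) we also have
\be
\nu=\cO(r^N)\,,\quad\nu k=\cO(r^{N+1})\quad\Longrightarrow\quad\nu\cdot G\ \text{vanishes to order }N\,.\label{crit}
\ee

We first find all point symmetries of the horizon. Let
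\be
\delta w^a=W^a\,,\qquad\delta g_{ab}=\Gamma_{ab}\,,\qquad\delta s=2s\,\Sigma\,,\qquad g^{ab}\Gamma_{ab}=-2\Sigma\,,\label{general}
\ee
where $W^a,\Gamma_{ab},\Sigma$ are functions of $(w,g,s)$, smooth up to $s=0$. The last condition keeps $\det G$ fixed. We require that $\delta\cL=0$ on the horizon of every non-extremal configuration. Using
\be
\tr A_r^2=\Big(\frac{s'}s\Big)^2+\tr(g^{-1}g')^2-\frac2s\,g_{ab}w'^aw'^b\,,
\ee
the radial derivatives contribute to $\delta\cL$ at $r=0$ the amount
\be
\sqrt{hg}\,\frac vf\Big\{-s'\Sigma'+\frac12(\Gamma_{ab}-2\Sigma g_{ab})w'^aw'^b+g_{ab}w'^aW'^b\Big\}\,.\label{radial}
\ee
For configurations independent of $\theta^i$ there is no other contribution. By the chain rule, (\ref{radial}) is a quadratic form in $s'$, $w'^a$ and $g'_{ab}$. These range over an open set, so every coefficient must vanish at $s=0$. The terms $s'g'$ and $w'g'$ show that $\Sigma$ and $W^a$ are independent of $g_{ab}$ there. Thus $W^a|_{s=0}=\xi^a(w)$ for some vector field $\xi$. The term $w'w'$ gives
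\be
\Gamma_{ab}|_{s=0}=2\Sigma g_{ab}-g_{ac}\pd_b\xi^c-g_{bc}\pd_a\xi^c\,,
\ee
and the trace of this gives $\Sigma|_{s=0}=\pd_a\xi^a/m=\sigma$. The terms $s'^2$ and $s'w'$ give $\pd_s\Sigma=0$ and $\pd_sW^a=g^{ab}\pd_b\sigma$ at $s=0$. So (\ref{general}) agrees with (\ref{point}) up to
\be
\delta g_{ab}=\cO(s)\,,\qquad\delta w^a=\cO(s^2)\,,\qquad\delta\ln s=\cO(s^2)\,.\label{resid}
\ee
Conversely, (\ref{resid}) is trivial. It does not contribute to (\ref{radial}), and by (\ref{varU}) it does not contribute to the angular part of $\delta\cL$ at $r=0$. For (\ref{point}) itself, (\ref{varlam}) gives $\delta\cL=w'^c\,q\big((\pd_c\lambda_\xi)k\big)$ on the horizon, and this vanishes by (\ref{key}). Therefore:

\medskip\noindent
{\it Modulo trivial variations, the point transformations (\ref{general}) that preserve $\cL$ on the horizon are exactly the $\delta^{(0)}_\xi$, one for each vector field $\xi$ on the space of angular velocities.}
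\medskip

Next we ask how a horizon symmetry can be continued to $r>0$. On a solution, let $\delta G$ differ from the exact $\delta_\xi G$ by a trivial variation with matrix $U$. Since $\delta_\xi E=0$, (\ref{varU}) gives
\be
\mu\,\delta E=\pd_I\Big\{\mu H^{IJ}\big(\pd_JU+[A_J,U]\big)\Big\}\,.
\ee
By (\ref{AI}), the $A_i$ are smooth and $A_r=\Pi/r+\cO(1)$, where $\Pi=k(\Omega)\otimes q/q(k)$ is a projector. If $U=r^NU_N(\theta)+\cO(r^{N+1})$ with $N\geq1$, then
\be
\delta E=\frac{\Delta'}f\Big|_{r=0}\,N\,r^{N-1}\big(NU_N+[\Pi,U_N]\big)+\cO(r^N)\,.
\ee
The map $[\Pi,\cdot\,]$ is diagonalizable with eigenvalues $0,\pm1$. The eigenvalue $-1$ belongs to the block $({\bf 1}-\Pi)U_N\Pi$. This block is zero, because (\ref{Ucomp}) and (\ref{order}) show that $U_Nk(\Omega)$ is proportional to $k(\Omega)$. So the leading term of $\delta E$ vanishes only if $U_N=0$. By induction,
\be
\delta E=\cO(r^N)\quad\Longleftrightarrow\quad\delta G-\delta_\xi G\ \text{vanishes to order }N+1\,.\label{unique}
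\ee
In particular, {\it any continuation that preserves the field equations agrees with (\ref{exact}) to all orders in $r$.} This is a linearized instance of the fact that an Einstein metric is determined to all orders by data on a non-degenerate horizon \cite{moncrief,kp,ms}.

A local symmetry must thus reconstruct $\Omega$ from the fields at a finite distance from the horizon. With $p$ derivatives at our disposal, we can use Taylor's formula and define
\be
w_{(p)}^a=\sum_{j=0}^p\frac{(-r)^j}{j!}\,\pd_r^jw^a=\Omega^a+\cO(r^{p+1})\,,\qquad\delta^{(p)}_\xi G=\lambda_\xi(w_{(p)})\cdot G\,.\label{local}
\ee
The matrix $\nu=\lambda_\xi(w_{(p)})-\lambda_\xi(\Omega)$ is $\cO(r^{p+1})$, and (\ref{key}) gives $\nu k=\cO(r^{p+2})$. By (\ref{crit}), $\delta^{(p)}_\xi-\delta_\xi$ vanishes to order $p+1$. For $p=0$ this shows that the point symmetries differ trivially from the exact ones.

It also follows from (\ref{key}) that $\pd_c\lambda_\xi(w_{(p)})\,k=\cO(r)$, so $\tr(A_I\,\pd_c\lambda_\xi(w_{(p)}))$ is smooth by (\ref{AI}). Moreover $\pd_rw_{(p)}=\cO(r^p)$, $\pd_iw_{(p)}=\cO(r^{p+1})$ and $H^{rr}=\cO(r)$. From (\ref{varlam}) and (\ref{unique}) we obtain
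\be
\delta^{(p)}_\xi\cL=\cO(r^{p+1})\,,\qquad\delta^{(p)}_\xi E_{IJ}=\cO(r^p)\,,\qquad\delta^{(p)}_\xi E=\cO(r^p)\,,\label{accuracy}
\ee
where the last relation holds on solutions. As for the algebra, (\ref{lambr}) gives
\be
\big([\delta^{(p)}_\xi,\delta^{(p)}_\zeta]-\delta^{(p)}_{[\xi,\zeta]}\big)G=\Big\{\big[\delta^{(p)}_\xi w^c_{(p)}-\xi^c(w_{(p)})\big]\,\pd_c\lambda_\zeta(w_{(p)})-(\xi\leftrightarrow\zeta)\Big\}\cdot G\,.
\ee
Taylor's formula, applied to $\delta^{(p)}_\xi w^c$, shows that $\delta^{(p)}_\xi w^c_{(p)}=\xi^c(\Omega)+\cO(r^{p+1})$. So the square bracket on the right is $\cO(r^{p+1})$, and by (\ref{crit}) the algebra closes up to variations that vanish to order $p+1$. Already for $p=1$ we have a local realization of (\ref{Wn}) that preserves all the Einstein equations on a non-extremal horizon, in every dimension.\footnote{A correction containing $w'$ appears in \cite{mei13} for the subalgebra (\ref{meixi}). The condition imposed there is $G\,\delta E=\cO(r)$, which is weaker than $\delta E=\cO(r)$ because $G$ degenerates on the horizon.}

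It remains to show that (\ref{local}) cannot be improved. We take $\Lambda=0$ and assume that there is at least one coordinate $\theta^i$, which we call $z$. Consider any transformation for which $\delta g_{ab}$, $\delta w^a$ and $\delta\ln s$ are smooth functions of $x^I$, of $f,v,h_{ij},g_{ab}$ and finitely many of their derivatives, and of $w^a$ and its derivatives up to order $p$. Suppose that on every solution defined near a point of the horizon, it differs trivially from $\delta_\xi$ and gives $\delta E=\cO(r^{p+1})$. By (\ref{unique}), it then agrees with $\delta_\xi$ up to a variation that vanishes to order $p+2$. We will show that $\lambda_\xi$ must be locally constant.

We test the transformation on Papapetrou's vacuum solutions \cite{papapetrou}, with the roles of $t$ and $\phi$ exchanged. Fix $\Omega$ and an index $c$, and let
\begin{align}
ds^2={}&\cosh\psi\Big[-r\,dt^2+e^{2\beta}\Big(\frac{dr^2}{4r}+dz^2\Big)\Big]+\frac{\big(d\phi^c-(\Omega^c+\epsilon\omega)dt\big)^2}{\cosh\psi}\nonumber\\
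&+\sum_{a\neq c}(d\phi^a-\Omega^adt)^2+\sum_{\theta^i\neq z}(d\theta^i)^2\,.\label{test}
\end{align}
Equations (\ref{eomG}) and (\ref{eomH}) hold if the functions $\omega,\psi,\beta$ of $(r,z)$ obey
\be
\psi_z=2\epsilon\omega_r\,,\quad\psi_r=-\frac{\epsilon\omega_z}{2r}\,,\quad\beta_r=\frac18(4r\psi_r^2-\psi_z^2)\,,\quad\beta_z=r\psi_r\psi_z\,,
\ee
where subscripts denote derivatives. The only integrability condition is $4r\omega_{rr}+\omega_{zz}=0$. It has the polynomial solutions
\be
\omega^{[l]}=\sum_{j\geq0}\frac{z^{2j}}{(2j)!}\,(-4r\pd_r^2)^j\,r^l\,,\qquad l=0,1,2,\cdots\,.
\ee
Here $\omega^{[0]}=1$, and $\omega^{[l]}$ is divisible by $r$ for $l\geq1$. So $\psi$ and $\beta$ are polynomials, which we take to vanish at $r=z=0$. Then $\beta=0$ on the horizon, and (\ref{test}) is a configuration with $\Delta=4r$ and $v=2e^\beta$. Its angular velocities are $\Omega$ for $l\geq1$, while for $l=0$ the component $\Omega^c$ is shifted by $\epsilon$. At $\epsilon=0$ we have a metric $G_0$ with $g_{ab}=\delta_{ab}$ and $s=r$. To first order in $\epsilon$, only $w^c$ changes.

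Suppose that $\pd\lambda_\xi(\Omega)\neq0$, and write $(\pd_c\lambda_\xi)e_b=-\eta_{bc}k+C^a{}_{bc}e_a$ at $\Omega$. By (\ref{comp}) and (\ref{key}), the variation $\pd_c\lambda_\xi\cdot G_0$ has
\be
\delta g_{ab}=-C^a{}_{bc}-C^b{}_{ac}\,,\qquad\delta w^b=r\,\eta_{bc}\,.\label{nonzero}
\ee
These cannot all be zero. Indeed, $C^a{}_{bc}$ is symmetric in $b,c$ by (\ref{key}), and if it were also antisymmetric in $a,b$ it would vanish. Choose $c$ and a component in (\ref{nonzero}) that equals $C_0\,r^d$ with $C_0\neq0$. Here $d=0$ for a component of $\delta g$, and $d=1$ for a component of $\delta w$.

Take the same component of $\delta G-\lambda_\xi(\Omega)\cdot G$, with $\Omega$ held at its fixed value. Evaluate it on (\ref{test}) and differentiate at $\epsilon=0$. The result is $\cD\omega$, where $\cD=\sum_{i+j\leq p}c_{ij}(r,z)\,\pd_r^i\pd_z^j$ has smooth coefficients that do not depend on $\omega$. Agreement with $\delta_\xi$ to order $p+2$ means that
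\be
\cD\omega^{[0]}=C_0\,r^d+\cO(r^{p+2+d})\,,\qquad\cD\omega^{[l]}=\cO(r^{p+2+d})\quad(l\geq1)\,.\label{contra}
\ee
At $z=0$, the odd $z$-derivatives of $\omega^{[l]}$ vanish, and
\be
\pd_r^i\pd_z^{2j}\omega^{[l]}\big|_{z=0}=\pd_r^i(-4r\pd_r^2)^jr^l=\pi_{ij}(l)\,r^{l-i-j}\,,
\ee
where $\pi_{ij}$ is a polynomial of degree $i+2j$. So the coefficient of $r^{l+d}$ in the Taylor series of $\cD\omega^{[l]}|_{z=0}$ is a polynomial in $l$ of degree at most $p$. According to (\ref{contra}), this polynomial vanishes at $l=1,\cdots,p+1$ and equals $C_0\neq0$ at $l=0$. This is a contradiction. We conclude:

\medskip\noindent
{\it With $p$ derivatives, every $\xi$ has a local realization that preserves the Einstein equations up to $\cO(r^p)$. For $\Lambda=0$ and $D\geq m+2$, no realization with $p$ derivatives achieves $\cO(r^{p+1})$ on all local solutions, unless $\xi$ is locally a generator of $sl(m,R)$.}
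\medskip

In this setting, therefore, the non-locality of the exact symmetries cannot be avoided.

\section{Summary}

We have extended the rigid $SL(m,R)$ symmetry of stationary and axisymmetric black holes to the diffeomorphisms of their angular velocities. The extension is exact everywhere, in any dimension and any covariant theory. It completes the horizon Witt algebras of \cite{mei11}, establishes the general algebra anticipated in \cite{mei13}, and contains a Witt algebra for every embedding of $sl(2,R)$.

For Einstein gravity on a non-extremal horizon, with $H_{IJ}$ and $\det G$ fixed, there are no further non-trivial point symmetries, and the completion is unique to all orders. We have given local versions of every order and proved their optimality for $\Lambda=0$. We have not proved optimality for $\Lambda\neq0$, where the test solutions (\ref{test}) are not available.

The charges are fixed by $\Omega^a$, $J_a$ and $TS$. Although the algebra is infinite dimensional and acts faithfully, the orbit of each black hole is finite dimensional, and this rules out a classical central charge. So these symmetries cannot supply the classical central charge used in a Cardy type derivation of the entropy. The argument does not apply to diffeomorphisms that break the Killing symmetries, such as those of \cite{hhps,cclst}, and it leaves open the possibility of a quantum anomaly.

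\end{document}
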